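\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pa}{\partial}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Far}{\mathcal{F}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generalized Price's law by time averaging]
{Generalized Price's law on stationary spacetimes by averaging in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that weak local energy decay implies the local
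pointwise bound $O(t^{-\kappa-2})$ for waves on a stationary spacetime
whose metric differs from that of Minkowski space by $O(|x|^{-\kappa})$,
$\kappa>1$. This contains the generalized Price's law of Morgan and
Wunsch. The proof estimates time averages of the solution one scale at
a time, using the scaling vector field and Kirchhoff's formula.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary account of how the
flatness of a spacetime at infinity determines the local decay of waves.
We work on $\R^{1+3}$ with a stationary metric which approaches the
Minkowski metric $\m=dt^2-dx^2$ like $r^{-\kappa}$, where $r=|x|$ and
$\kappa>1$. For noninteger $\kappa$, Morgan and Wunsch \cite{MW} proved
that uniform energy bounds and weak local energy decay imply the local
decay rate $t^{-\kappa-2+\epsilon}$. We reprove their theorem, with no
loss of $\epsilon$, for all real $\kappa>1$, and with weaker conditions
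on the data.

The subject goes back to Price \cite{Pr}, who predicted the rate $t^{-3}$
on the Schwarzschild spacetime, where $\kappa=1$. This upper bound was
proved by Tataru \cite{Ta} and by Donninger, Schlag and Soffer \cite{DSS},
and leading order asymptotics were found in \cite{AAG} and \cite{Hi}.
Tataru derived the bound from local energy decay by studying the
resolvent, and Morgan \cite{Mo} extended his method to integers
$\kappa\ge2$. The proof in \cite{MW} also goes through the resolvent. At
high frequency it uses the radiation condition. At low frequency it
follows Hintz \cite{Hi}, combining expansions in spherical harmonics
with microlocal estimates of Vasy \cite{Va}. For perturbations of the
Laplacian, Bony and H\"afner \cite{BH} had earlier obtained slower rates
from the strong Huygens principle and resolvent identities.

A second approach stays in physical space. Metcalfe, Tataru and Tohaneanu
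\cite{MTT} proved Price's law on nonstationary backgrounds by an iteration
which alternates between the flat fundamental solution and local energy
estimates. Looi \cite{Lo} developed this to obtain the rate
$t^{-\kappa-2}$, assuming a particular form of weak local energy decay and
a sufficiently large number of derivatives. Luk and Oh \cite{LO} give a
general theory of tails in odd space dimensions. These works prove more
than we do, since they allow time dependent coefficients and give bounds
up to the light cone. The iterations in \cite{MTT,Lo} in fact need such
bounds. They use rotation and scaling vector fields, weighted Sobolev
inequalities in several families of regions, and a reduction to one space
dimension, and \cite{Lo} has a further argument near the cone.

Our proof takes its two alternating steps from \cite{MTT}. The
simplification comes from first averaging the solution in time at a scale
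$L$, which stationarity permits. Each time derivative of the average gains
a factor $L^{-1}$ \emph{everywhere}, so the light cone needs no attention.
The iteration then reduces to repeated use of a single $L^2$ inequality,
Proposition~\ref{prop:cutoff}, which gains $L^{-1}$ each time. Apart from
the local energy hypothesis and basic well-posedness theory, we use only
Kirchhoff's formula, the interior $H^2$ estimate for the Euclidean
Laplacian, and the inequalities of Minkowski, Young and Sobolev.

Three other ingredients have well-known antecedents. Iterating the Huygens
principle over successive time intervals is an idea of Morawetz \cite{Mz}.
Commuting with the scaling field to improve local decay is standard; see
for instance Luk \cite{Lu}. Finally, we recover the solution from its
averages by a version of Calder\'on's reproducing formula \cite{Ca}.

\subsection{Wave Equation}
We write $\nabla$ for the spatial gradient, $\pa=(\pa_t,\nabla)$,
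$\Box=\pa_t^2-\Delta$, and $\jr=(1+r^2)^{1/2}$. The symbol class $\Sym^l$
consists of the smooth functions $a(x)$ with
$|\nabla^\alpha a|\le C_\alpha\jr^{l-|\alpha|}$ for all $\alpha$. For a
Lorentzian metric $\g$ and a potential $V$ we set
\[
P=\Box_\g+V,\qquad
\Box_\g=|\g|^{-1/2}\pa_\alpha|\g|^{1/2}\g^{\alpha\beta}\pa_\beta .
\]

\subsection{Local Energy Decay}
Let $A_m=\{2^m\le\jr\le2^{m+1}\}$ for $m\ge0$. We use the norms of
Metcalfe and Tataru \cite{MT},
\[
\|w\|_{LE}=\sup_m\|\jr^{-1/2}w\|_{L^2(\R_+\times A_m)},\qquad
\|f\|_{LE^*}=\sum_m\|\jr^{1/2}f\|_{L^2(\R_+\times A_m)},
\]
and their higher order versions
\begin{align*}
\|w\|_{LE^{1,N}}&=\sum_{|\alpha|\le N}
 \big(\|\pa\pa^\alpha w\|_{LE}+\|\jr^{-1}\pa^\alpha w\|_{LE}\big),\\
\|f\|_{LE^{*,N}}&=\sum_{|\alpha|\le N}\|\pa^\alpha f\|_{LE^*}.
\end{align*}

\begin{definition}
The operator $P$ has \emph{weak local energy decay} with loss
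$\varpi\ge0$ if solutions of the Cauchy problem for $P$ obey
\begin{equation}\label{wled}
\|w\|_{LE^{1,N}}\le c_N\big(\|\pa w(0)\|_{H^{N+\varpi}}
+\|Pw\|_{LE^{*,N+\varpi}}\big),\qquad N=0,1,2,\dots
\end{equation}
\end{definition}

This is the hypothesis of \cite{MW}. As there, the last norm is a sum over
derivatives of integer order at most $N+\varpi$. The loss accommodates
unstable trapping.

\subsection{b-Sobolev spaces}
For integers $n\ge0$, the space $H_b^{n,\ell}$ has the norm
\[
\|h\|_{H_b^{n,\ell}}=\sum_{|\alpha|\le n}
\|\jr^{\ell+|\alpha|}\nabla^\alpha h\|_{L^2(\R^3)} .
\]
Other orders $n>0$ are defined by interpolation. The spaces shrink as
either index increases.

\subsection{Statement of Main Theorem}
Let $\kappa>1$. We assume that
\begin{enumerate}
\item[(i)] the coefficients of $\g$ and $V$ do not depend on $t$;
\item[(ii)] the level sets of $t$ are spacelike;
\item[(iii)] $\g_{\alpha\beta}-\m_{\alpha\beta}\in\Sym^{-\kappa}$ and
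$V\in\Sym^{-\kappa-2}$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume \textup{(i)--(iii)} and \eqref{wled}, and put
$\nu=(\floor{\varpi}+1)(2\floor{\kappa}+7)$. Let $u$ solve
\[
Pu=0,\qquad u(0)=u_0\in H_b^{\nu+1,\kappa+3/2},\qquad
\pa_tu(0)=u_1\in H_b^{\nu,\kappa+3/2}.
\]
Then for every $R\ge1$, and all $t>0$ and $|x|\le R$,
\[
|u(t,x)|\le C_R\,t^{-\kappa-2}
\big(\|u_0\|_{H_b^{\nu+1,\kappa+3/2}}+\|u_1\|_{H_b^{\nu,\kappa+3/2}}\big).
\]
\end{theorem}

The main theorem of \cite{MW} concerns data in
$H_b^{s+1,\kappa+7/2}\times H_b^{s,\kappa+7/2}$ with
$s>(\varpi+1)(2\kappa+9)+2$. Since such an $s$ exceeds $\nu$, that
theorem follows from Theorem~\ref{thm:main}. The uniform energy bounds
assumed in \cite{MW} are not used.

\subsection{Paper Overview}
Extend $u$ by zero to $t<0$. For $\phi\in C_c^\infty((0,1))$ and $L>0$ let
$\phi_L(t)=L^{-1}\phi(t/L)$, and let $*$ denote convolution in $t$. With
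$k=\floor{\kappa}+3$, our goal is the estimate
\begin{equation}\label{goal}
|\pa_t^j(\phi_L*u)(t,x)|\lesssim t^{-j}L^{-\kappa-2},
\qquad 0\le j\le k,\quad t\ge7kL,\quad |x|\le R.
\end{equation}
One may think of $L^{-1}$ as a frequency. Section~\ref{sec:spaces} fixes
notation, and section~\ref{sec:energy} draws two consequences from
\eqref{wled}. We prove \eqref{goal} for bounded $L$ in
section~\ref{sec:high} and for large $L$ in section~\ref{sec:low}. In
section~\ref{sec:proof} we integrate over $L$ to obtain the theorem, using
the reproducing formula proved in Appendix~\ref{app:formula}.

\section{Conventions and Function Spaces}\label{sec:spaces}

We fix the integers
\[
\mu=\floor{\varpi}+1,\qquad k=\floor{\kappa}+3,\qquad
\text{so that}\quad \nu=(2k+1)\mu .
\]
Test functions are dense in the data spaces, and $u(t,x)$ depends
continuously on the data in $H^2\times H^1$. We may therefore assume that
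$u_0,u_1\in C_c^\infty$ and that the sum of their norms in
Theorem~\ref{thm:main} is $1$. Implicit constants may depend on $P$, on
$R$, on the number of derivatives, and on fixed profiles such as $\phi$.
They never depend on $L$ or on the data.

The letter $w$ denotes a smooth function on $\{t\ge0\}$ whose support
meets each slab $\{t\le t_0\}$ in a compact set. By finite speed of
propagation, $u$ is such a function. We call $w$ \emph{forward} if its
extension by zero to $t<0$ is smooth.

Let $\Q$ be the class of operators
\[
a^{\alpha\beta}\pa_\alpha\pa_\beta+b^\alpha\pa_\alpha+c,\qquad
a^{\alpha\beta}=a^{\beta\alpha}\in\Sym^{-\kappa},\quad
b^\alpha\in\Sym^{-\kappa-1},\quad c\in\Sym^{-\kappa-2}.
\]
Our assumptions give $P=\Box+Q$ with $Q\in\Q$.

Let $S=t\pa_t+x\cdot\nabla$. We count one factor of $S$ as $\mu$
derivatives, and define the pointwise quantities
\[
|w|_N=\sum_{\Gamma\in\Z_N}|\Gamma w|,\qquad
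\Z_N=\{\pa^\alpha S^j:\ |\alpha|+\mu j\le N\}.
\]
Then $|aw|_N\lesssim|a|_N|w|_N$ for any smooth $a$, and
$|a|_N\lesssim\jr^l$ if $a\in\Sym^l$. If $X$ has constant coefficients and
is homogeneous of order $d$, then $XS=(S+d)X$. Hence
\begin{equation}\label{order}
|Xw|_N\approx\sum_{\Gamma\in\Z_N}|X\Gamma w|,
\end{equation}
with constants depending only on $N$ and $d$. We abbreviate
\[
E_Nw=|\pa w|_N+\jr^{-1}|w|_N,\qquad
D_Nw=|\pa^2w|_N+\jr^{-1}E_Nw,
\]
and note that
\begin{equation}\label{Qbound}
|Qw|_N\lesssim\jr^{-\kappa}D_Nw,\qquad D_Nw\lesssim E_{N+1}w.
\end{equation}

For $\Omega\subset\R^{1+3}$ we write $\|F\|_{LE(\Omega)}=\|1_\Omega F\|_{LE}$,
and likewise for $LE^*$. Since $\kappa>1$, summing a geometric series
gives, for $Y\ge1$,
\begin{equation}\label{short}
\|\jr^{-\kappa}F\|_{LE^*(\Omega)}\lesssim Y^{1-\kappa}\|F\|_{LE(\Omega)}
\qquad\text{if }\Omega\subset\{\jr\ge Y\}.
\end{equation}

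Finally, let $B_R=\{r\le R\}$. For any interval $I\subset\R_+$,
\begin{equation}\label{local}
\|t^j\pa_t^jw(\cdot,x)\|_{L^2(I)}\lesssim\|D_{k\mu}w\|_{L^2(I\times B_R)},
\qquad j\le k,\quad |x|\le R.
\end{equation}
Indeed, $t^j\pa_t^j=\prod_{0\le i<j}(S-x\cdot\nabla-i)$ is a combination
of elements of $\Z_{k\mu}$ with coefficients polynomial in $x$, and
$H^2(B_R)\subset L^\infty(B_R)$.

\section{Weighted Bounds from the Energy Assumption}\label{sec:energy}

We first add the scaling field to \eqref{wled}. The argument is standard;
compare \cite{Ta,MTT,MW}.

\begin{lemma}\label{lem:scaling}
For every integer $N\ge0$,
\[
\|E_Nw\|_{LE}\lesssim\|w(0)\|_{H_b^{N+\mu+1,0}}
+\|\pa_tw(0)\|_{H_b^{N+\mu,0}}+\big\||Pw|_{N+\mu-1}\big\|_{LE^*}.
\]
\end{lemma}

\begin{proof}
Call the right side $F$. It suffices to show that
$\|S^jw\|_{LE^{1,N-\mu j}}\lesssim F$ whenever $\mu j\le N$, and we induct
on $j$. Since $\Box S=(S+2)\Box$ and $[S,\Q]\subset\Q$, we have
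\[
PS^jw=(S+2)^jPw+\sum_{i<j}Q_{ij}S^iw,\qquad Q_{ij}\in\Q .
\]
The Cauchy data of $S^jw$ are $(x\cdot\nabla)^jw(0)$ and
$(1+x\cdot\nabla)^j\pa_tw(0)$. Apply \eqref{wled} to $S^jw$ at order
$N-\mu j$. The data and the term $(S+2)^jPw$ contribute $O(F)$. By
\eqref{short}, the other terms contribute
\[
\|Q_{ij}S^iw\|_{LE^{*,N-\mu j+\mu-1}}\lesssim\|S^iw\|_{LE^{1,N-\mu(j-1)}},
\]
which is $O(F)$ by induction because $i\le j-1$.
\end{proof}

Given a scale $L\ge1$, set
\[
T=L\pa_t,\qquad \rho=\min(\jr,L).
\]
By stationarity, $T$ commutes with $P$. The next lemma says that a second
derivative gains a factor $\rho^{-1}$. It is a time domain counterpart of
the second derivative bound for the resolvent in \cite{Ta}.

\begin{lemma}\label{lem:second}
If $w$ is forward, then
\[
\|\rho D_Nw\|_{LE}\lesssim\sum_{i\le1}\big\||T^iPw|_{N+\mu}\big\|_{LE^*}.
\]
\end{lemma}

\begin{proof}
Call the right side $F$. Lemma~\ref{lem:scaling}, applied to $w$ and $Tw$,
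gives
\[
\|E_{N+1}w\|_{LE}+\|E_NTw\|_{LE}\lesssim F.
\]
Since $\rho\jr^{-1}\le1$ and $\rho|\pa\pa_tw|_N\le|\pa Tw|_N$, this
controls every term of $\rho D_Nw$ except $\rho|\nabla^2w|_N$. From
$\Delta w=\pa_t^2w+Qw-Pw$ and \eqref{Qbound} we get
\[
\rho|\Delta w|_N\lesssim E_NTw+E_{N+1}w+\jr|Pw|_N .
\]
As $\|\jr f\|_{LE}\le\|f\|_{LE^*}$, the right side is $O(F)$ in $LE$. Now
let $\widetilde A_m$ be the union of $A_m$ and its neighbors, and use the
rescaled interior estimate
\[
\|\nabla^2z\|_{L^2(A_m)}\lesssim\|\Delta z\|_{L^2(\widetilde A_m)}
+2^{-2m}\|z\|_{L^2(\widetilde A_m)}
\]
for $z=\Gamma w(t)$, $\Gamma\in\Z_N$. The weight $\rho$ is comparable to a
constant on $\widetilde A_m$, so taking $L^2$ norms in $t$ and using
\eqref{order} finishes the proof.
\end{proof}

\section{High Frequency Estimates}\label{sec:high}

At bounded scales, Lemma~\ref{lem:scaling} is all that we need.

\begin{proposition}\label{prop:high}
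For each $\phi\in C_c^\infty((0,1))$, the estimate \eqref{goal} holds for
$0<L\le R$.
\end{proposition}

\begin{proof}
Since $(k+1)\mu+1\le\nu$, Lemma~\ref{lem:scaling} gives
$\|E_{k\mu+1}u\|_{LE}\lesssim1$. By \eqref{Qbound} and \eqref{local},
$\|t^j\pa_t^ju(\cdot,x)\|_{L^2(\R_+)}\lesssim1$. For $t\ge2L$,
Cauchy--Schwarz now yields
\[
|\pa_t^j(\phi_L*u)(t,x)|\le\|\phi_L\|_{L^2}
\|\pa_t^ju(\cdot,x)\|_{L^2([t/2,t])}\lesssim L^{-1/2}t^{-j},
\]
and $L^{-1/2}\lesssim L^{-\kappa-2}$ for $L\le R$.
\end{proof}

\section{Low Frequency Estimates}\label{sec:low}

Throughout this section $L\ge1$. We prove an estimate for the flat wave
operator, combine it with Lemma~\ref{lem:second}, and iterate the result.

\subsection{A preliminary estimate in flat space}
The \emph{backward cone} of $(t,x)$ is the hypersurface
$\{(t-|x-y|,y):y\in\R^3\}$. It is essential that the interior of the cone
is not included.

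\begin{lemma}\label{lem:flat}
Let $U\subset\{r\le4L\}$, and let $\Omega$ contain the backward cone of
every point of $U$. If $w$ is forward, then
\[
\big\||w|+|Tw|+\jr|\nabla w|\big\|_{LE(U)}
\lesssim\sum_{i\le1}\|\rho\,T^i\Box w\|_{LE^*(\Omega)} .
\]
\end{lemma}

\begin{proof}
Write $W=|w|+|Tw|+\jr|\nabla w|$ and $q=\Box w$, and let $G(y)$ be the
$L^2_t$ norm of $1_\Omega(|q|+|Tq|)(\cdot,y)$. Kirchhoff's formula reads
\[
w(t,x)=\frac1{4\pi}\int\frac{q(t-|x-y|,y)}{|x-y|}\,dy .
\]
Differentiate under the integral, and note that
$\langle x\rangle|\pa_tq|\lesssim|Tq|$ when $|x|\le4L$. For $(t,x)\in U$
the integrands involve only points of $\Omega$, so Minkowski's inequality
gives
\[
\|1_UW(\cdot,x)\|_{L^2_t}\lesssim\int K(x,y)G(y)\,dy,\qquad
K(x,y)=\frac1{|x-y|}+\frac{\langle x\rangle}{|x-y|^2}.
\]
The operator with kernel $K$ maps $L^2(A_n)$ to $L^2(A_m)$ with norm
\[
O\big(2^{(m+n)/2}\,2^{\min(m,n)}\big).
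\]
For $|m-n|\ge2$ this holds because $K\lesssim2^{-\max(m,n)}$ and
$|A_m|\lesssim2^{3m}$. For $|m-n|\le1$ it follows from Young's inequality,
since $\int_{|z|\lesssim2^m}(|z|^{-1}+2^m|z|^{-2})\,dz\lesssim2^{2m}$.

Only those $m$ with $2^m\lesssim L$ occur, and for them
$2^{\min(m,n)}\lesssim\rho$ on $A_n$. Therefore
\[
2^{-m/2}\|1_UW\|_{L^2(\R_+\times A_m)}
\lesssim\sum_n2^{n/2}\|\rho\,G\|_{L^2(A_n)} .\qedhere
\]
\end{proof}

\subsection{Localization at scale $L$}
By a \emph{cutoff at scale $L$} we mean a function
$\zeta(t,x)=\zeta_0(t/L,x/L)$, where $\zeta_0$ is a fixed smooth function
such that $\pa\zeta_0$ is supported in $\{r\le4\}$, $\nabla\zeta_0=0$ for
$r\le1$, and $\pa_t\zeta_0=0$ for large $t$. Since $S$ commutes with
dilations, on $\{t\ge0\}$ we have
\begin{equation}\label{zeta}
|\zeta|_N\lesssim1,\quad |\pa\zeta|_N\lesssim L^{-1},\quad
|\pa^2\zeta|_N\lesssim L^{-2},\quad |\nabla\zeta|_N\lesssim L^{-2}\jr .
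\end{equation}
The last bound holds because $\nabla\zeta$ vanishes for $r\le L$.

\begin{proposition}\label{prop:cutoff}
Let $\zeta$ be a cutoff at scale $L$, and let $\Omega$ contain the backward
cone of every point of $U=\supp\pa\zeta$. If $w$ is forward, then
\begin{multline*}
\|\rho D_N(\zeta w)\|_{LE}\lesssim
\sum_{i\le1}\big\||T^i(\zeta Pw)|_{N+\mu}\big\|_{LE^*}\\
+L^{-1}\sum_{i\le2}\big\|\rho\,|T^i\Box w|_{N+\mu}\big\|_{LE^*(\Omega)} .
\end{multline*}
\end{proposition}

\begin{proof}
Put $N'=N+\mu$. We apply Lemma~\ref{lem:second} to $\zeta w$, using
\[
P(\zeta w)=\zeta Pw+[P,\zeta]w,\qquad
T[P,\zeta]w=[P,T\zeta]w+[P,\zeta]Tw .
\]
The function $T\zeta$ is again a cutoff at scale $L$, and its gradient is
supported in $U$. It is therefore enough to prove
\begin{equation}\label{comm}
\big\||[P,\zeta]w|_{N'}\big\|_{LE^*}\lesssim
L^{-1}\sum_{i\le1}\big\|\rho\,|T^i\Box w|_{N'}\big\|_{LE^*(\Omega)} .
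\end{equation}
With $a^{\alpha\beta}$ and $b^\alpha$ the coefficients of $Q$,
\begin{align*}
[P,\zeta]w&=(\Box\zeta)w+2L^{-1}(\pa_t\zeta)Tw-2\nabla\zeta\cdot\nabla w\\
&\quad+2a^{\alpha\beta}\pa_\alpha\zeta\,\pa_\beta w
+\big(a^{\alpha\beta}\pa_\alpha\pa_\beta\zeta+b^\alpha\pa_\alpha\zeta\big)w .
\end{align*}
Set $W=|w|_{N'}+|Tw|_{N'}+\jr|\nabla w|_{N'}$. On $U$ we have
$\jr\lesssim L$, and hence $|\pa w|_{N'}\lesssim\jr^{-1}W$. Applying
\eqref{zeta} to each of the two lines above gives
\[
|[P,\zeta]w|_{N'}\lesssim\big(L^{-2}+L^{-1}\jr^{-\kappa-1}\big)1_UW .
\]
The left side of \eqref{comm} is thus at most a constant times
\[
\sum_{2^m\lesssim L}2^m\big(L^{-2}+L^{-1}2^{-m(\kappa+1)}\big)\|W\|_{LE(U)}
\lesssim L^{-1}\|W\|_{LE(U)} .
\]
Now \eqref{comm} follows from \eqref{order} and Lemma~\ref{lem:flat},
applied to $\Gamma w$ for each $\Gamma\in\Z_{N'}$.
\end{proof}

\subsection{Estimates for the averages}

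\begin{proposition}\label{prop:low}
For each $\phi\in C_c^\infty((0,1))$, the estimate \eqref{goal} holds for
$L\ge R$.
\end{proposition}

\begin{proof}
Consider the forward function $v=L^{1/2}\phi_L*u$. Applying $T$ to $v$
merely replaces $\phi$ by $\phi'$. Each estimate below is proved for
\emph{every} $\phi$, with a constant depending on $\phi$. Once proved, it
therefore holds for each $T^iv$ as well.

The extension of $u$ by zero solves $Pu=\delta'(t)f_0+\delta(t)f_1$, where
\[
f_0=\g^{00}u_0,\qquad f_1=\g^{00}u_1+2\g^{0i}\pa_iu_0+b^0u_0
\]
are $O(1)$ in $H_b^{\nu,\kappa+3/2}$. Hence
\[
f:=Pv=L^{-1/2}\big(L^{-1}\phi'(t/L)f_0+\phi(t/L)f_1\big).
\]
This source is supported in $0<t<L$, and the norm of $|f|_\nu$ in
$L^2(\R_+\times A_m)$ is $O(2^{-m(\kappa+3/2)})$. Summing in $m$,
\begin{equation}\label{source}
\big\|\jr|f|_\nu\big\|_{LE^*(\{\jr\ge Y\})}\lesssim Y^{-\kappa},\qquad Y\ge1 .
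\end{equation}
Since $\Box v=f-Qv$, the bounds \eqref{Qbound} and \eqref{short} show that,
for $N\le\nu$ and $\Omega\subset\{\jr\ge Y\}$,
\begin{equation}\label{box}
\big\|\rho|\Box v|_N\big\|_{LE^*(\Omega)}\lesssim
Y^{1-\kappa}\|\rho D_Nv\|_{LE(\Omega)}+\big\|\jr|f|_\nu\big\|_{LE^*(\Omega)} .
\end{equation}

\smallskip\noindent\emph{Step 1: a global bound.}
Lemma~\ref{lem:second}, followed by \eqref{box} with $Y=1$, gives
\begin{equation}\label{global}
\|\rho D_{\nu-\mu}v\|_{LE}\lesssim1,\qquad
\big\|\rho|\Box v|_{\nu-\mu}\big\|_{LE^*}\lesssim1 .
\end{equation}

\smallskip\noindent\emph{Step 2: the far region $\Far=\{r\ge2L\}$.}
Fix $\chi\in C_c^\infty(\R^3)$ equal to $1$ for $r\le1$ and to $0$ for
$r\ge2$. Apply Proposition~\ref{prop:cutoff} to $v$ with
$\zeta=1-\chi(x/L)$ and $\Omega=\R^{1+3}$. The first sum on the right is
$O(L^{-\kappa-1})$ by \eqref{source}, and the second term is $O(L^{-1})$ by
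\eqref{global}. Thus $\|\rho D_{\nu-2\mu}v\|_{LE(\Far)}\lesssim L^{-1}$.
Now \eqref{box} and \eqref{source} with $Y=L$ yield
\begin{equation}\label{far}
\big\|\rho|\Box v|_{\nu-2\mu}\big\|_{LE^*(\Far)}\lesssim L^{-\kappa}.
\end{equation}

\smallskip\noindent\emph{Step 3: iteration.}
Let
\[
\Cyl_n=\{t\ge(7n+1)L,\ r\le2L\},\qquad N_n=\nu-(n+2)\mu .
\]
We claim that
\begin{equation}\label{claim}
\|\rho D_{N_n}v\|_{LE(\Cyl_n)}\lesssim L^{-n}+L^{-\kappa-1},
\qquad 0\le n\le k-1 .
\end{equation}
The case $n=0$ follows from \eqref{global}. Suppose that \eqref{claim}
holds for some $n<k-1$. Since $f$ vanishes on $\Cyl_n$, \eqref{box} with
$Y=1$ and \eqref{far} give
\begin{equation}\label{union}
\big\|\rho|\Box v|_{N_n}\big\|_{LE^*(\Cyl_n\cup\Far)}\lesssim L^{-n}+L^{-\kappa}.
\end{equation}
Take $\theta\in C^\infty(\R)$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$, and set
\[
\zeta=\theta(t/L-7n-7)\,\chi(x/(2L)).
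\]
Then $\zeta=1$ on $\Cyl_{n+1}$ and $\zeta f=0$. If $(t,x)\in\supp\zeta$ and
$|y|\le2L$, then
\[
t-|x-y|\ge(7n+7)L-6L=(7n+1)L .
\]
The backward cone of $(t,x)$ therefore lies in $\Cyl_n\cup\Far$.
Proposition~\ref{prop:cutoff} and \eqref{union} give
\[
\|\rho D_{N_{n+1}}v\|_{LE(\Cyl_{n+1})}\lesssim L^{-1}(L^{-n}+L^{-\kappa}),
\]
which proves \eqref{claim}.

\smallskip\noindent\emph{Step 4: pointwise bounds.}
Take $n=k-1$, so that $n>\kappa+1$ and $N_n=k\mu$. Since $\rho\ge1$ and
$L\ge R$, \eqref{claim} and \eqref{local} imply
\[
\|t^j\pa_t^jT^iv(\cdot,x)\|_{L^2([7kL,\infty))}\lesssim L^{-\kappa-1},
\qquad i\le1,\quad j\le k,\quad |x|\le R .
\]
For $t\ge7kL$, the Sobolev inequality on $[t,t+L]$ gives
\[
|\pa_t^jv(t,x)|\lesssim L^{-1/2}\sum_{i\le1}
\|T^i\pa_t^jv(\cdot,x)\|_{L^2([t,t+L])}\lesssim t^{-j}L^{-\kappa-3/2}.
\]
Dividing by $L^{1/2}$ yields \eqref{goal}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

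By Propositions~\ref{prop:high} and \ref{prop:low}, \eqref{goal} holds for
all $L>0$ and every profile in $C_c^\infty((0,1))$. Fix $t>0$ and
$|x|\le R$, and put $L_0=t/(7k)$. Let $\phi$ and $\psi$ be the profiles of
Lemma~\ref{lem:formula}, which we apply to $u(\cdot,x)$. Using
\eqref{goal} with $j=0$ for $\phi$ and with $j=k$ for $\psi$, we find
\[
|u(t,x)|\lesssim L_0^{-\kappa-2}
+t^{-k}\int_0^{L_0}L^{k-\kappa-2}\,\frac{dL}{L}\lesssim t^{-\kappa-2}.
\]
The integral converges because $k>\kappa+2$. \qed

\appendix
\section{Recovering a function from its averages}\label{app:formula}

We include a proof of the form of Calder\'on's formula used above.

\begin{lemma}\label{lem:formula}
For each integer $k\ge1$ there are $\phi,\psi\in C_c^\infty((0,1))$ with the
following property. If $h\in L^1_{\mathrm{loc}}(\R)$ is continuous at $t$
and $L_0>0$, then
\[
h(t)=(\phi_{L_0}*h)(t)+\lim_{\delta\downarrow0}
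\int_\delta^{L_0}L^k\,\pa_t^k(\psi_L*h)(t)\,\frac{dL}{L}.
\]
\end{lemma}

\begin{proof}
Monomials are linearly independent on $(0,1)$, so we can choose $\phi$ with
$\int\phi=1$ and $\int\tau^i\phi(\tau)\,d\tau=0$ for $1\le i<k$. The moments
of $(\tau\phi)'$ of orders $0,\dots,k-1$ then vanish. Hence
$(\tau\phi)'=\psi^{(k)}$ for some $\psi\in C_c^\infty((0,1))$, and
\[
-L\pa_L\phi_L=\big((\tau\phi)'\big)_L=L^k\pa_t^k\psi_L .
\]
Convolve with $h$, integrate against $dL/L$ over $[\delta,L_0]$, and use
that $(\phi_\delta*h)(t)\to h(t)$ as $\delta\downarrow0$.
\end{proof}

\end{document}
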